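\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Zeros of the Lerch zeta-function]{The zeros of the Lerch zeta-function with a generic parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for all but countably many $\alpha\in(0,1]$, the Hurwitz zeta-function $\zeta(s,\alpha)$ has no zero on the critical line, and that its zeros are all simple and algebraically independent. The same holds for the Lerch zeta-function $L(\lambda,\alpha,s)$ with any fixed $\lambda$. The first statement is quantitative: the number of zeros on the critical line up to height $T$, summed over all real $\alpha\in(0,1]$, is $O(T^2(\log T)^{12})$. We also show that analytic continuation in $\alpha$ acts highly transitively on the simple zeros of $\zeta(s,\alpha)$.
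\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\subsection{Zeros of the Riemann zeta-function}
Let $s=\sigma+it$. Three classical conjectures describe the non-trivial zeros of $\zeta(s)$: they lie on the line $\sigma=1/2$, they are simple, and their positive ordinates are linearly independent over $\Q$. Alp\"oge and Furman \cite{AF} recently showed that more than two thirds of the zeros satisfy the first two. Very little is known about the third, whose consequences were studied by Ingham \cite{In} and by Rubinstein and Sarnak \cite{RS}.

Such questions can become accessible when the zeta-function moves in a family. Over finite fields, Kowalski \cite{Ko} deduced the independence of the zeros for most curves in a family from the largeness of its monodromy group. The Riemann zeta-function belongs to a continuous family, due to Hurwitz and Lerch. In this paper we answer the three questions for all but countably many values of the shift parameter in that family.

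\subsection{Zeros of Hurwitz and Lerch zeta-functions}
For $\lambda\in\R$ and $0<\alpha\le1$, the Lerch zeta-function is the meromorphic continuation of
\[
L(\lambda,\alpha,s)=\sum_{n=0}^\infty\frac{e^{2\pi i\lambda n}}{(n+\alpha)^s},\qquad\sigma>1.
\]
The Hurwitz zeta-function is $\zeta(s,\alpha)=L(0,\alpha,s)$, and $\zeta(s,1)=\zeta(s)$. Each of these functions has $(1+o(1))\pi^{-1}T\log T$ non-trivial zeros with $|t|\le T$; see \cite[Chapter 8]{LG}. In general the analogue of the Riemann Hypothesis is false. Davenport and Heilbronn \cite{DH} and Cassels \cite{Ca} found zeros of $\zeta(s,\alpha)$ with $\sigma>1$ for every $\alpha\ne1/2,1$. The zeros in a fixed strip to the right of the critical line were counted by Mine \cite{Mi}.

\begin{theorem}[Mine]\label{t1.1}
There is an absolute constant $c>0$ such that the following holds for almost all $\alpha$. For $\lambda\in\R$ and $1/2<\sigma_1<\sigma_2$, the number of zeros of $L(\lambda,\alpha,s)$ with $\sigma_1<\sigma<\sigma_2$ and $0<t<T$ is
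\[
C(\sigma_1,\sigma_2;\alpha)T+O\left(T(\log T)^{-c}\right).
\]
\end{theorem}

These zeros form a vanishing proportion of all zeros, and one would like to know whether the others lie on the critical line or merely close to it. Let $N_0(T;\lambda,\alpha)$ be the number of zeros with $\sigma=1/2$ and $|t|\le T$, counted with multiplicity. Gonek \cite{Go} obtained the following result.

\begin{theorem}[Gonek]\label{t1.2}
If $\alpha\in\{\frac13,\frac23,\frac14,\frac34,\frac16,\frac56\}$, then there is a constant $c<1$ such that $N_0(T;0,\alpha)\le(c+o(1))\pi^{-1}T\log T$.
\end{theorem}

He conjectured that $N_0(T;0,\alpha)\ll T$ for every rational $\alpha\neq1/2,1$. Garunk\v{s}tis and Steuding \cite{GS} computed the trajectories of zeros of $\zeta(s,\alpha)$ as $\alpha$ varies, and Garunk\v{s}tis and Tamo\v{s}i\=unas \cite{GT} studied the near symmetry of the zeros about the critical line when $\lambda=\alpha$. The ordinates are uniformly distributed modulo one \cite{GP}. As far as we know, it had not been shown for any pair $(\lambda,\alpha)$ that the critical line is free of zeros, that all zeros are simple, or that the positive ordinates are linearly independent.

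\subsection{Statements of results}
The first result counts the zeros on the critical line for all values of $\alpha$ at once.

\begin{theorem}\label{t1.3}
Let $\lambda\in\R$. For $T\ge2$ we have
\[
\sum_{0<\alpha\le1}N_0(T;\lambda,\alpha)\ll_\lambda T^2(\log T)^{12},
\]
where the sum runs over all real numbers in $(0,1]$. In particular, for all but countably many $\alpha$, the function $L(\lambda,\alpha,s)$ has no zero on the critical line.
\end{theorem}

It follows that the bound conjectured by Gonek holds on average over the reduced fractions $a/q$ with a given denominator as soon as $\varphi(q)\ge T(\log T)^{12}$. The second result concerns all zeros in the complex plane, including the trivial ones.

\begin{theorem}\label{t1.4}
Let $\Lambda\subset[0,1)$ be finite or countable. For all but countably many $\alpha\in(0,1]$, the following statements hold.
\begin{enumerate}
\item For every $\lambda\in\Lambda$, all zeros of $L(\lambda,\alpha,s)$ are simple.
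\item The functions $L(\lambda,\alpha,s)$ with $\lambda\in\Lambda$ have pairwise disjoint sets of zeros, and the union of these sets is algebraically independent over $\Q(\alpha)$.
\end{enumerate}
\end{theorem}

The conjugate of a zero of $L(\lambda,\alpha,s)$ is a zero of $L(-\lambda,\alpha,s)$. Taking for $\Lambda$ the fractional parts of $\pm\lambda$, we obtain a strong form of the linear independence conjecture.

\begin{corollary}\label{c1.5}
Let $\lambda\in\R$. For all but countably many $\alpha\in(0,1]$, the real and imaginary parts of the zeros of $L(\lambda,\alpha,s)$ in the upper half plane form an algebraically independent family over $\Q$. In particular, the positive ordinates are linearly independent over $\Q$.
\end{corollary}

Some exceptions are necessary, as $\zeta(s,1/2)=(2^s-1)\zeta(s)$ shows. We do not identify the exceptional set, and we do not settle Gonek's conjecture for a fixed rational $\alpha$.

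The last result describes the monodromy of the zeros of the Hurwitz zeta-function.

\begin{theorem}\label{t1.6}
Let $\alpha_0,\alpha_1\in(0,1]$. Let $\rho_1,\dots,\rho_m$ be distinct simple zeros of $\zeta(s,\alpha_0)$, and let $\rho_1',\dots,\rho_m'$ be distinct simple zeros of $\zeta(s,\alpha_1)$. Then there is a path from $\alpha_0$ to $\alpha_1$ in $\{\RE\alpha>-1,\ \alpha\ne0\}$, with total change of $\arg\alpha$ equal to zero, along which $\rho_j$ continues analytically to $\rho_j'$ for every $j$.
\end{theorem}

For instance, every simple zero of the Riemann zeta-function is an analytic continuation of the trivial zero $-2$.

\medskip

All the proofs make $\alpha$ complex and move it towards $0$, where the term $\alpha^{-s}$ controls the zeros of moderate size. The difficulty is that there are infinitely many zeros, and the ones we follow might run off to infinity on the way. In Section \ref{s2} we control this by a positive harmonic function on the zero locus. In Section \ref{s3} the same function gives a Jensen-type inequality on the zero locus, and hence Theorem \ref{t1.3}. Section \ref{s4} shows that every zero can be continued to one of an explicit sequence of zeros near $s=0$. Theorems \ref{t1.4} and \ref{t1.6} are deduced from this in Sections \ref{s5} and \ref{s6}.

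Several ingredients have precedents. Lemma \ref{l2.3} adapts the classical subharmonicity argument for exceptional values of implicit functions, a subject going back to Julia, Lelong and Tsuji; see \cite{Er}. Lemma \ref{l2.4} is a version, for several branches at once, of the Iversen property that Sto\"ilow proved for entire relations; see \cite{Na} for the history. The monodromy of the Lerch zeta-function itself, a simple case of which is used in Section \ref{s5}, was determined by Lagarias and Li \cite{LL}. Eremenko and Gabrielov \cite{EG} obtained analogues of the case $m=1$ of Theorem \ref{t1.6} for spectral determinants, by a different method.

Throughout, implied constants may depend on $\lambda$, and $\Log$ is the principal logarithm. We use standard facts on subharmonic functions \cite{Ra} and analytic curves \cite{Ch}.

\section{Preliminaries}\label{s2}

\subsection{Complex values of the parameter}
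Put $z=e^{2\pi i\lambda}$. Let $\delta=1$ if $z=1$, and $\delta=0$ otherwise. For $\RE\alpha>-1$ we define
\[
g(s,\alpha)=g_\lambda(s,\alpha)=\sum_{n=1}^\infty\frac{z^n}{(n+\alpha)^s},
\]
so that $L(\lambda,\alpha,s)=\alpha^{-s}+g(s,\alpha)$ and
\begin{equation}\label{e2.1}
\partial_\alpha g(s,\alpha)=-s\,g(s+1,\alpha).
\end{equation}

\begin{lemma}\label{l2.1}
The function $g(s,\alpha)-\delta/(s-1)$ is holomorphic for $s\in\C$ and $\RE\alpha>-1$. Moreover, the following hold.
\begin{itemize}
\item[(i)] We have $g(0,\alpha)=-1/2-\alpha$ if $z=1$, and $g(0,\alpha)=z/(1-z)$ otherwise. In particular, $g(0,0)\notin\{0,-1\}$.
\item[(ii)] If $\RE\alpha\ge-1/2$ and $|\alpha|\le3$, then
\[
\log|(s-1)g(s,\alpha)|\le C(|s|+2)\log(|s|+2).
\]
\item[(iii)] If $0\le\alpha\le1$ and $\sigma\ge1/4$, then $g(s,\alpha)=\delta/(s-1)+O(|s|)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the classical formula
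\[
g(s,\alpha)=\frac{\Gamma(1-s)}{2\pi i}\int\frac{ze^{(1+\alpha)u}}{1-ze^u}\,u^{s-1}\,du,
\]
where the path is a Hankel contour around the negative real axis. It gives the continuation, and (i) is a residue calculation. It gives (ii) at distance at least $1/4$ from the positive integers, and the maximum principle covers the remaining points. Statement (iii) follows by partial summation.
\end{proof}

From now on we write $\alpha=e^w$ and $w=x+iy$. We use the domains
\[
\Omega=\{|y|<1-x\},\qquad\Pi_R=\{x<-R\},\qquad\D=\Omega\cup\Pi_1.
\]
The interval $0<\alpha\le1$ corresponds to the half line $w\le0$, which lies in $\Omega$. On $\D$ we have $|\alpha|<e$ and $\RE\alpha>-2/5$, as one sees by considering $x\le-1$, $-1<x<-1/2$ and $x\ge-1/2$ separately. Hence
\[
F(s,w)=(s-1)^\delta\left(e^{-sw}+g(s,e^w)\right)
\]
is holomorphic on $\C\times\D$. We denote its zero set by $V=V_\lambda$.

\begin{lemma}\label{l2.2}
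There is a constant $A\ge2$ such that $V$ has no point with $s\in[A,\infty)$. The function
\[
p(s)=1+\RE\sqrt{A-s},
\]
which is harmonic and at least $1$ on $\C\setminus[A,\infty)$, satisfies
\begin{equation}\label{e2.2}
p(s)\asymp(1+|s|)^{1/2}\qquad\text{for }(s,w)\in V,
\end{equation}
uniformly for $w\in\Omega$ and locally uniformly for $w\in\D$. Furthermore, for $w\in\Omega$ and $U\ge2$, the function $F(\cdot,w)$ has $O(U(\log U+|w|))$ zeros in $|s|\le U$, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $\ell_n=\Log(n+\alpha)-w$ for $n\ge1$. Since $|n+\alpha|^2\ge|\alpha|^2+n^2/5$, there is an absolute constant $c>0$ such that
\[
\RE\ell_n\ge\tfrac12\log\left(1+\tfrac15n^2e^{-2x}\right)\ge2c(1+|x|+\log n).
\]
Also $|\IM\ell_n|\le2+|y|$. Suppose that
\[
\sigma\ge A,\qquad|t|\le c\,\sigma\,\frac{1+|x|}{2+|y|}.
\]
Then $\RE(s\ell_n)\ge c\sigma(1+\log n)$, and so $|e^{sw}g(s,\alpha)|\le1/2$ if $A$ is a large absolute constant. Thus this region contains no zero of $F(\cdot,w)$. The ratio $(1+|x|)/(2+|y|)$ is at least $1/3$ on $\Omega$ and is locally bounded below on $\D$, which gives \eqref{e2.2}. We also see that $|F(A,w)|\gg1$. The last statement follows from Lemma \ref{l2.1}(ii) and Jensen's formula centred at $A$.
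\end{proof}

\subsection{Continuation of zeros}\label{s2.2}
A \emph{branch} for $\lambda$ is a germ of a holomorphic function $s(w)$ with $(s(w),w)\in V_\lambda$. Let $D\subset\D$ be a domain, and let $\lambda_1,\dots,\lambda_m$ be real numbers, not necessarily distinct. The analytic set
\[
\{(s_1,\dots,s_m,w)\in\C^m\times D\mid(s_j,w)\in V_{\lambda_j}\text{ for all }j\}
\]
has discrete fibres over $D$, so its dimension is at most one. By a \emph{curve over $D$} we mean the normalization $Y$ of one of its irreducible components of dimension one. There are countably many such curves. Each is a connected Riemann surface that maps properly to $\C^m\times D$, and $w$ is a non-constant holomorphic function on it.

Outside a discrete set of ramification points, $w$ is a local coordinate on $Y$, and $(s_1,\dots,s_m)$ is a tuple of branches. Every tuple of branches at a point of $D$ arises in this way from some curve. Any two tuples arising from the same curve are analytic continuations of each other within $D$.

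\begin{lemma}\label{l2.3}
Let $Y$ be a curve over $D$. Let $v_Y(w)$ be the minimum of $p(s_1)+\dots+p(s_m)$ on the fibre of $Y$ over $w$, with $v_Y(w)=\infty$ if the fibre is empty. Then $v_Y$ is a positive superharmonic function on $D$. In particular, the image of $Y$ is dense in $D$.
\end{lemma}

\begin{proof}
By \eqref{e2.2}, the part of $Y$ where $\sum p(s_j)\le M$ and $w$ lies in a given compact set is compact. Hence the minimum is attained and $v_Y$ is lower semicontinuous. Suppose that $v_Y(w_0)$ is attained at $q\in Y$. In a suitable coordinate $u$ at $q$ we have $w=w_0+u^k$. The average of $\sum p(s_j)$ over the $k$ points near $q$ above $w$ is harmonic in $w$. It is at least $v_Y(w)$, with equality at $w_0$. This proves the mean value inequality on small circles about $w_0$. Finally, a superharmonic function that is not identically infinite is finite almost everywhere.
\end{proof}

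\begin{lemma}\label{l2.4}
Let $s_1,\dots,s_m$ be branches at $w_0\in D$, let $U\subset D$ be a disc, and let $0\le j\le m$. Suppose that $s_1,\dots,s_j$ continue along a path in $D$ to functions holomorphic on $U$. Then there is a path in $D$ from $w_0$ to a point of $U$ along which all of $s_1,\dots,s_m$ continue, and along which $s_1,\dots,s_j$ arrive at the same functions as before.
\end{lemma}

\begin{proof}
The given continuation is realized by a chain of discs $U_0,\dots,U_l=U$ in $D$, with $w_0\in U_0$, on each of which the first $j$ branches are holomorphic. By Lemma \ref{l2.3} for curves over $U_k$, a tuple of branches at a point of $U_k$ continues within $U_k$ to some point of $U_k\cap U_{k+1}$. We apply this for $k=0,\dots,l-1$.
\end{proof}

\section{Proof of Theorem \ref{t1.3}}\label{s3}
We introduce the holomorphic function
\[
\Phi(s,w)=s\left(e^{(s-1)w}+g_{-\lambda}(1-s,e^w)\right)
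\]
on $\C\times\D$. For $w\le0$ it equals $s\,\overline{L(\lambda,\alpha,1-\overline{s})}$. Thus a zero of $F(\cdot,w)$ on the critical line is a zero of $\Phi(\cdot,w)$ of the same order, and our task is to count zeros of $\Phi$ on $V$. We begin with a lower bound for $\Phi$ when $\alpha$ is small.

\begin{lemma}\label{l3.1}
Let $T$ be large. If $(s,w)\in V$, $|s|\le T^2$, and $w$ is real with $w\le-9\log T$, then $|\Phi(s,w)|\ge1/3$.
\end{lemma}

\begin{proof}
We have $\alpha^{-1/4}\ge T^{9/4}$. Suppose first that $\sigma\ge1/4$. By Lemma \ref{l2.1}(iii),
\[
\alpha^{-1/4}\le|\alpha^{-s}|=|g(s,\alpha)|\le\frac{\delta}{|s-1|}+O(T^2).
\]
Hence $\delta=1$ and $s=1+O(\alpha^{1/4})$, so that $\Phi(s,w)=1+g(0,0)+o(1)=1/2+o(1)$.

Suppose next that $\sigma<1/4$. Since $e^{-sw}+g(s,\alpha)=0$ while $1+g(0,0)\neq0$, we have $|s|\gg1/|w|$. Lemma \ref{l2.1}(iii) then gives
\[
|\Phi(s,w)|\ge|s|\left(\alpha^{-3/4}-O(T^2)\right)-1\ge1.\qedhere
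\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
We may assume that $T$ is large. Put $W=10\log T$. Let $\mathcal{Z}$ be the set of $(s,w)\in V$ with $\sigma=1/2$, $|t|\le T$ and $w\le0$. By Lemma \ref{l3.1}, these points satisfy $1-W\le w\le0$.

Let $G$ be the Green function of the sector $\Sigma=\{w\in\Omega\mid|1-w|<3W\}$. Put $J=[1-2W,1-W]$ and
\[
h(w)=\frac1W\int_JG(w,u)\,du.
\]
This function is continuous and vanishes on $\partial\Sigma$, and $-\Delta h$ is the measure $\mu=2\pi W^{-1}du$ on $J$. It is a fixed function of $(1-w)/W$, so $h\ll1$. The map $w\mapsto((1-w)/3W)^2$ sends $\Sigma$ onto the right half of the unit disc. The Green function of this half disc at real points $0<a<b<1$ is
\[
\log\frac{(b+a)(1-ab)}{(b-a)(1+ab)}\ge2a\left(\frac1b-b\right).
\]
Consequently $h(w)\gg W^{-2}$ for $1-W\le w\le0$.

Let $X$ be the disjoint union of the normalizations of the irreducible components of $V$ over $\Sigma$, each repeated according to its multiplicity in $F$. On $X$ we define
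\[
\psi=\max\left\{h(w)-\frac{p(s)}{B},\,0\right\},\qquad B=C_1T^{1/2}W^2,
\]
where the constant $C_1$ is so large that
\begin{equation}\label{e3.1}
\psi\gg W^{-2}\qquad\text{at all points above }\mathcal{Z}.
\end{equation}
On the support $K$ of $\psi$ we have $h(w)\ge1/B$ and, by \eqref{e2.2}, $|s|\ll TW^4$. Thus $K$ is compact, and Lemma \ref{l2.1}(ii) gives
\begin{equation}\label{e3.2}
\log|\Phi|\le C_2TW^5\qquad\text{on }K.
\end{equation}

The function $\psi-h(w)=\max\{-p(s)/B,-h(w)\}$ is subharmonic on $X$. Hence $\Delta\psi$ is a signed measure supported on $K$. In its Jordan decomposition $\Delta\psi=\nu_+-\nu_-$, the measure $\nu_-$ is at most the pull-back of $\mu$ to $X$. It follows from Lemma \ref{l3.1} that
\begin{equation}\label{e3.3}
|\Phi|\ge1/3\qquad\text{on the support of }\nu_-.
\end{equation}
Since $\psi$ has compact support, $\nu_+$ and $\nu_-$ have equal mass on each component of $X$. By Lemma \ref{l2.2}, at most $O(TW^5)$ points of $K$ lie above any point of $J$. Therefore
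\begin{equation}\label{e3.4}
\nu_+(X)=\nu_-(X)\ll TW^5.
\end{equation}

Suppose that $\Phi$ vanishes identically on a component of $X$. Then $\nu_-=0$ there by \eqref{e3.3}, and hence also $\nu_+=0$. So $\psi$ is harmonic with compact support on a connected non-compact surface, and it vanishes there. By \eqref{e3.1}, such a component has no point above $\mathcal{Z}$. We discard all such components.

Put $u_\epsilon=\frac12\log(|\Phi|^2+\epsilon)$. As $\epsilon\to0$, the measure $\Delta u_\epsilon$ tends weakly to $2\pi$ times the counting measure of the zeros of $\Phi$ on $X$. Using \eqref{e3.2}--\eqref{e3.4}, we obtain
\begin{equation}\label{e3.5}
2\pi\sum_{q\in X}\psi(q)\ord_q\Phi=\lim_{\epsilon\to0}\left(\int u_\epsilon\,d\nu_+-\int u_\epsilon\,d\nu_-\right)\ll T^2W^{10}.
\end{equation}

Finally, let $(s_0,w_0)\in\mathcal{Z}$, let $k$ be the order of $F(\cdot,w_0)$ at $s_0$, and let $\mathcal{O}$ be the ring of holomorphic germs at $(s_0,w_0)$. The sum of $\ord_q\Phi$ over the points $q$ above $(s_0,w_0)$ is the local intersection number
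\[
\dim\mathcal{O}/(F,\Phi)\ge\dim\mathcal{O}/(F,\Phi,w-w_0)=k.
\]
The theorem follows from \eqref{e3.1} and \eqref{e3.5}.
\end{proof}

\section{The zeros as the parameter tends to zero}\label{s4}
Since $g(0,0)\neq0$, we can write $-g(s,\alpha)=e^{-\phi(s,\alpha)}$ with $\phi$ holomorphic near a small closed bidisc $|s|,|\alpha|\le r_0$. A point $(s,w)$ with $|s|,|\alpha|\le r_0$ belongs to $V$ if and only if
\begin{equation}\label{e4.1}
sw=\phi(s,\alpha)+2\pi in
\end{equation}
for some $n\in\Z$. By Rouch\'e's theorem, for each $n$ there is $R_n\ge1$ such that, for $w\in\Pi_{R_n}$, equation \eqref{e4.1} has exactly one solution $S_n(w)$ in $|s|<r_0$. This solution is holomorphic on $\Pi_{R_n}$ and is a simple zero of $F(\cdot,w)$. We call the functions $S_n$ the \emph{small branches}. The aim of this section is the following result.

\begin{proposition}\label{p4.1}
Let $R\ge1$. Every branch at a point of $\Pi_R$ can be continued within $\Pi_R$ to a small branch.
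\end{proposition}

We first find large circles on which $g$ varies slowly.

\begin{lemma}\label{l4.2}
For every large $Q$ there is $r\in[Q,2Q]$ such that, for $|s|=r$ and $|\alpha|\le\exp(-(\log Q)^3)$, we have $g(s,\alpha)\neq0$ and
\[
\frac{\partial_sg}{g}\ll(\log Q)^2,\qquad\frac{\alpha\,\partial_\alpha g}{g}\ll1.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l2.1}, the function $f(s)=(s-1)g(s,0)$ is entire of order at most one, it does not vanish at $0$, and it has $O(U\log U)$ zeros $\rho$ with $|\rho|\le U$ for $U\ge2$. Write $f(s)=f_1(s)\prod_{|\rho|\le14Q}(s-\rho)$. Hadamard's factorization gives, for $|s|\le7Q$,
\[
\frac{f_1'}{f_1}(s)=O(1)+\sum_{|\rho|\le14Q}\frac1\rho+\sum_{|\rho|>14Q}\frac{s}{\rho(s-\rho)}\ll(\log Q)^2.
\]
Remove from $[Q,2Q]$ the points within $1/Q$ of some $|\rho|$, which form a set of measure $O(\log Q)$. Averaging over the remainder, we find $r$ with
\[
\sum_{|\rho|\le14Q}\frac1{|r-|\rho||}\ll(\log Q)^2.
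\]
In particular $|r-|\rho||\gg(\log Q)^{-2}$ for each $\rho$. Hence $\sum_{|\rho|\le14Q}|s-\rho|^{-1}\ll(\log Q)^2$ on the annulus $||s|-r|\le1/Q$. On this annulus we obtain $f'/f\ll(\log Q)^2$ and
\begin{equation}\label{e4.2}
|f(s+k)/f(s)|\le\exp\left(Ck(\log Q)^2\right)
\end{equation}
for integers $0\le k\le4Q$. Since $f(s)\sim z(s-1)$ uniformly as $\sigma\to\infty$, we have $f(s+k)\ll k|f(s+\lfloor4Q\rfloor)|$ for $k>4Q$. So \eqref{e4.2} holds for all $k\ge0$.

By \eqref{e2.1} and Taylor's formula,
\[
\frac{(s-1)g(s,\alpha)}{f(s)}=\sum_{k=0}^\infty\binom{1-s}{k}\frac{f(s+k)}{f(s)}\,\alpha^k.
\]
The binomial coefficient has modulus at most $(|s|+1)^k$. Thus the sum is $1+O(Q^{-2})$ on the annulus when $|\alpha|\le2\exp(-(\log Q)^3)$. Cauchy's estimates in $s$ and in $\alpha$ complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4.1}]
Let $X$ be the curve over $\Pi_R$ determined by the given branch, and suppose that no small branch arises from $X$. Let $E$ be the set of zeros and poles of $g(s,0)$. It is discrete and does not contain $0$. We reach a contradiction in three steps.

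\smallskip\noindent\emph{Step 1. If $(s_j,w_j)$ are points of $X$ with $\RE w_j\to-\infty$ and $s_j\to s_*\in\C$, then $s_*\in E$.}

Suppose that $s_*\notin E$. We may assume that $w_j/|w_j|\to\omega$, where $\RE\omega\le0$. For $|\eta|=1$ with $\RE\eta<0$, let
\[
\Gamma_\eta=\left\{\frac{s_*\omega}{\omega+\tau\eta}~\middle|~0\le\tau\le\infty\right\}.
\]
This is a simple arc from $s_*$ to $0$, or the single point $0$. Arcs with different $\eta$ meet only at their ends, so we can fix $\eta$ with $\Gamma_\eta\cap E=\emptyset$. For $s$ in a simply connected neighbourhood of $\Gamma_\eta$ and for small $\alpha$, we write $-g=e^{-\phi_1}$ with $\phi_1$ bounded and holomorphic. For large $j$ we have
\[
c_j:=s_jw_j-\phi_1(s_j,e^{w_j})\in2\pi i\Z.
\]
On the ray $w=w_j+\tau|w_j|\eta$, $\tau\ge0$, we have $|w|\gg|w_j|$, and the distance from $c_j/w$ to $\Gamma_\eta$ is $o(1)$ as $j\to\infty$, uniformly in $\tau$. Fix a large $j$. By Rouch\'e's theorem, the equation
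\[
s=\frac{c_j+\phi_1(s,e^w)}{w}
\]
has exactly one solution in a disc of small fixed radius about $c_j/w$. This solution is a simple zero of $F(\cdot,w)$, and it equals $s_j$ when $\tau=0$. It therefore gives an analytic continuation along the ray which stays on $X$. It tends to $0$ as $\tau\to\infty$, so it eventually satisfies \eqref{e4.1}, with $n$ constant by continuity. Thus it becomes a small branch, contrary to our assumption.

\smallskip\noindent\emph{Step 2. There are points of $X$ with $s$ bounded and $\RE w\to-\infty$.}

Let $v=v_X$ be as in Lemma \ref{l2.3}, and fix $w_0$ with $v(w_0)<\infty$. For large $\tau$, let $w_*$ minimize $v$ on the disc $|w+\tau|\le\tau/2$. The Green function of $\Pi_R$ with pole at $-\tau$ is
\[
\log\left|\frac{w+2R-\tau}{w+\tau}\right|.
\]
It is at most $\log5$ on the boundary of the disc, and it is $\gg1/\tau$ at $w_0$. The minimum principle outside the disc gives $v(w_0)\gg v(w_*)/\tau$, with a constant independent of $\tau$. The disc lies in $\Omega$, so \eqref{e2.2} shows that $X$ has a point above $w_*$ with $|s|\ll\tau^2$.

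Apply Lemma \ref{l4.2} with $Q=\tau^3$. The point just found has $|s|<r$. Now let $w=uw_*$ with $u\ge1$, so that $|w|\ge\tau/2$ and $|\alpha|\le e^{-\tau/2}$. At a zero of $e^{-sw}+g$, its derivatives in $s$ and $w$ are $wg+\partial_sg$ and $sg+\alpha\,\partial_\alpha g$. Hence any zero on $|s|=r$ is simple, and the branch through it satisfies
\[
\frac ws\frac{ds}{dw}=-\frac{1+\alpha\,\partial_\alpha g/(sg)}{1+\partial_sg/(wg)}=-1+O\left(\frac{(\log\tau)^2}{\tau}\right).
\]
Fix $\tau$ large. Then zeros can cross the circle $|s|=r$ only inwards as $u$ increases.

The set of $u\ge1$ for which $X$ has a point above $uw_*$ with $|s|<r$ is relatively open and contains $1$. If there were a least $u$ outside this set, then by properness a zero would reach the circle from inside, which is impossible. So the set is all of $[1,\infty)$.

\smallskip\noindent\emph{Step 3. The contradiction.}

By Steps 1 and 2, there are $\rho\in E$ and points of $X$ with $s\to\rho$ and $x\to-\infty$. Take a small disc about $\rho$ whose closure contains no other point of $E$. By Step 1, if $R'$ is large, then $X$ has no point over $\Pi_{R'}$ with $s$ on the boundary of this disc. The part $X_\rho$ of $X$ over $\Pi_{R'}$ with $s$ inside the disc is therefore proper over $\Pi_{R'}$. Thus it is a non-empty finite branched covering of $\Pi_{R'}$. By Step 1 again, $s\to\rho$ on $X_\rho$ as $x\to-\infty$, uniformly in $y$.

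Put $\epsilon=1$ if $\rho$ is a zero of $g(s,0)$, and $\epsilon=-1$ if it is the pole. Then $g^\epsilon$ is holomorphic near $(\rho,0)$ and vanishes at that point. We may therefore assume that
\[
|e^{-\epsilon sw}|=|g^\epsilon(s,\alpha)|\le1\qquad\text{on }X_\rho.
\]
Letting $w\to\infty$ along rays, we find that $\RE(\epsilon\rho\eta)\ge0$ whenever $\RE\eta<0$. Since $\rho\neq0$, it follows that $\epsilon\rho=-\kappa$ for a real number $\kappa>0$. On $X_\rho$ we consider
\begin{equation}\label{e4.3}
\Theta=e^{-\epsilon(s-\rho)w}=-e^{-\kappa w}g^\epsilon(s,\alpha).
\end{equation}

For real $w\to-\infty$ we have $|g^\epsilon(s,\alpha)|\le e^{\kappa x/2}$, and hence $g^\epsilon(s,0)\ll e^{\kappa x/2}+e^x$. As $g^\epsilon(s,0)$ vanishes to finite order at $\rho$, there is $c>0$ such that $(s-\rho)w\ll e^{cx}$ for real $w$. Thus the function $(\Theta-1)e^{-cw}$ is bounded above the real half line. By \eqref{e4.3} it is $O(e^{(\kappa+c)|x|})$ on all of $X_\rho$.

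The elementary symmetric functions of its values on the fibres are therefore holomorphic functions of exponential type on $\Pi_{R'}$. They are bounded on the boundaries of the two quadrants $x\le-R'-1$, $\pm y\ge0$. By the Phragm\'en--Lindel\"of principle they are bounded in both quadrants. Hence
\begin{equation}\label{e4.4}
\Theta=1+O(|\alpha|^c)
\end{equation}
uniformly in $y$. After increasing $R'$, the function $\epsilon(s-\rho)w+\Log\Theta$ is continuous on $X_\rho$ with values in $2\pi i\Z$. Since $X_\rho$ has finitely many components, $(s-\rho)w$ is bounded.

Now fix a small $\alpha\ne0$, take points of $X_\rho$ above $w=\Log\alpha+2\pi ik$, and let $k\to\infty$. Then $s\to\rho$, and \eqref{e4.3} and \eqref{e4.4} give
\[
|g^\epsilon(\rho,\alpha)|=|\alpha|^\kappa\left(1+O(|\alpha|^c)\right).
\]
If $\epsilon=-1$, this is impossible, because $g(s,\alpha)$ has a pole at $s=1$ for every $\alpha$. If $\epsilon=1$, then $g(\rho,\alpha)$ is holomorphic at $\alpha=0$, so $\kappa$ is a positive integer. The same limit in \eqref{e4.3} then gives $g(-\kappa,\alpha)=-\alpha^\kappa(1+O(|\alpha|^c))$. On the other hand, \eqref{e2.1} shows that the coefficient of $\alpha^\kappa$ in $g(-\kappa,\alpha)$ is $g(0,0)$. This is not $-1$, by Lemma \ref{l2.1}(i).
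\end{proof}

\begin{corollary}\label{c4.3}
Let $s_1,\dots,s_m$ be branches at a point of $\D$, possibly for different values of $\lambda$. Then there is a path in $\D$ along which all of them continue to small branches.
\end{corollary}

\begin{proof}
By Lemma \ref{l2.4} with $j=0$, we may start in $\Pi_1$. Suppose that $s_1,\dots,s_{j-1}$ are already small branches, and that the base point lies in a half plane $\Pi_R$ on which they are holomorphic. By Proposition \ref{p4.1}, the branch $s_j$ continues within $\Pi_R$ to some $S_n$ on a disc in $\Pi_R\cap\Pi_{R_n}$. This continuation does not change the first $j-1$ functions. By Lemma \ref{l2.4}, the path can be chosen so that the remaining branches continue as well. The result follows by induction on $j$.
\end{proof}

\section{Proof of Theorem \ref{t1.4}}\label{s5}
We first prove the functional version of the theorem.

\begin{proposition}\label{p5.1}
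Let $\lambda_1,\dots,\lambda_d\in[0,1)$ be distinct. For $1\le j\le m$, let $s_j$ be a branch for $\lambda_{b(j)}$ at a common point of $\D$, and suppose that the pairs $(b(j),s_j)$ are distinct. Then the germs $e^w,s_1,\dots,s_m$ are algebraically independent over $\C$.
\end{proposition}

\begin{proof}
Suppose that $P(e^w,s_1,\dots,s_m)=0$ for a non-zero polynomial $P$. Analytic continuation preserves this relation and the distinctness of the pairs. By Corollary \ref{c4.3}, we may assume that $s_j$ is the small branch $S_{n_j}$ for $\lambda_{b(j)}$. We shall show that the relation survives when $g$ is replaced by an arbitrary function with the same value at $s=0$, and that this is impossible.

Write $z_b,g_b,\phi_b$ for the objects attached to $\lambda_b$, and put
\[
\nu_j=\nu_j(\alpha)=\phi_{b(j)}(0,\alpha)+2\pi in_j.
\]
Let $G_1,\dots,G_d$ be any holomorphic germs at $s=0$ with $G_b(0)=g_b(0,\alpha)$. By the implicit function theorem, there is a unique germ $\Xi_j(u)$ at $u=0$ such that
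\begin{equation}\label{e5.1}
e^{-\Xi_j}+G_{b(j)}(u\Xi_j)=0,\qquad\Xi_j(0)=\nu_j.
\end{equation}
Let $C_l$ be the coefficient of $u^l$ in $P(\alpha,u\Xi_1,\dots,u\Xi_m)$. Solving \eqref{e5.1} recursively, we see that $C_l$ is a polynomial in the $dl$ quantities
\begin{equation}\label{e5.2}
G_b^{(r)}(0),\qquad1\le b\le d,\quad1\le r\le l,
\end{equation}
whose coefficients are polynomials in $\alpha$, the $\nu_j$ and the $e^{\nu_j}$.

Take first $G_b=g_b(\cdot,\alpha)$ with $\alpha\ne0$ small. If $w=\Log\alpha+2\pi ik$ with $k$ large, and $u=1/w$, then $u\Xi_j(u)=S_{n_j}(w)$. These values of $u$ accumulate at $0$. Hence every $C_l$ vanishes for this choice of the $G_b$, for all small $\alpha\neq0$.

We continue this identity analytically in $\alpha$. Fix $l\ge1$, put $M=dl$, and write
\[
g_b(s,\alpha)=\sum_{n=1}^Mz_b^ne^{-s\ell_n}+z_b^Mg_b(s,\alpha+M),\qquad\ell_n=\log(n+\alpha).
\]
Given $k_1,\dots,k_M\in\Z$, move $\alpha$ along a loop in $\RE\alpha>-M-1$ which has winding number $k_n$ about $-n$ and winding number $0$ about $-1/2$. This replaces $\ell_n$ by $\ell_n+2\pi ik_n$. It changes neither $g_b(s,\alpha+M)$ nor, by Lemma \ref{l2.1}(i), the numbers $\nu_j$.

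For fixed $\alpha$, we may regard $C_l$ as a polynomial in $\ell_1,\dots,\ell_M$. We have shown that it vanishes on a translate of $(2\pi i\Z)^M$, so it vanishes on $\C^M$. Up to additive constants, the quantities \eqref{e5.2} are the coordinates of the map
\[
(\ell_1,\dots,\ell_M)\longmapsto\left(\sum_{n=1}^Mz_b^n(-\ell_n)^r\right)_{1\le b\le d,\ 1\le r\le l}.
\]
The image of this map contains an open set. To see this, divide $\{1,\dots,M\}$ into $l$ blocks of $d$ consecutive integers, and let $\ell_n$ be constant on each block, with $l$ distinct values. A linear relation among the rows of the Jacobian matrix at this point amounts to polynomials $Q_b$ of degree less than $l$ with $\sum_bz_b^nQ_b(\ell_n)=0$ for all $n$. The $z_b$ are distinct and non-zero, so Vandermonde's determinant shows that each $Q_b$ vanishes at all $l$ values. Hence every $Q_b$ is zero, and the Jacobian matrix is invertible.

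It follows that $C_l$ is the zero polynomial in the quantities \eqref{e5.2}. Therefore
\begin{equation}\label{e5.3}
P(\alpha,u\Xi_1(u),\dots,u\Xi_m(u))=0
\end{equation}
for every choice of germs $G_b$ with $G_b(0)=g_b(0,\alpha)$.

Fix a small $\alpha\neq0$ such that $P(\alpha,\cdot)$ is not the zero polynomial. The $\nu_j$ are non-zero because $g_b(0,\alpha)\ne-1$, and those with the same $b(j)$ are distinct. Let $(\xi_1,\dots,\xi_m)$ be close to $(\nu_1,\dots,\nu_m)$. By Lagrange interpolation, there are polynomials $q_b$ of degree at most $m$, with small coefficients, such that
\[
q_b(0)=0,\qquad q_{b(j)}(\xi_j)=\xi_j-\nu_j.
\]
Take $G_b(s)=g_b(0,\alpha)e^{-q_b(s)}$. Then \eqref{e5.1} becomes $\Xi_j=\nu_j+q_{b(j)}(u\Xi_j)$. For $|u|<2$ this equation has a unique solution with $|\Xi_j-\nu_j|<1$. The solution is holomorphic in $u$, and $\Xi_j(1)=\xi_j$. Thus \eqref{e5.3} gives $P(\alpha,\xi_1,\dots,\xi_m)=0$ on a non-empty open subset of $\C^m$, which is a contradiction.
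\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
By Corollary \ref{c4.3}, every irreducible component of $V_\lambda$ contains a small branch, along which $\partial_sF\neq0$. Hence $\partial_sF$ has only countably many zeros on $V_\lambda$. This proves (1).

Now suppose that $\alpha$ satisfies (1) but not (2). Then there are distinct pairs $(\lambda_j,\rho_j)$ with $\lambda_j\in\Lambda$ and $L(\lambda_j,\alpha,\rho_j)=0$, and a non-zero polynomial $P$ with rational coefficients, such that $P(\alpha,\rho_1,\dots,\rho_m)=0$. (A common zero of two of the functions is the case $P=\rho_1-\rho_2$.) The simple zeros $\rho_j$ extend to branches at $w=\log\alpha$, which determine a point of a curve $Y$ over $\D$. The function $P(e^w,s_1,\dots,s_m)$ vanishes at this point. By Proposition \ref{p5.1} it does not vanish identically on $Y$, so it has only countably many zeros there. There are countably many choices of $m$, the $\lambda_j$, $P$ and $Y$. Hence only countably many $\alpha$ can occur.
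\end{proof}

\section{Proof of Theorem \ref{t1.6}}\label{s6}
In this section $\lambda=0$, and we normalize $\phi$ by $\phi(0,\alpha)=-\Log(1/2+\alpha)$. The small branches are permuted near $\alpha=-1/2$, where $g(0,\alpha)$ vanishes. The following lemma provides a model for this.

\begin{lemma}\label{l6.1}
Let $b\ne0$, and suppose that $\xi_0$ is not a critical value of $f(\eta)=e^{-\eta}-b\eta$. Then every permutation of finitely many roots of $f(\eta)=\xi_0$ is realized by continuation along a loop that is based at $\xi_0$ and avoids the critical values.
\end{lemma}

\begin{proof}
The critical points are the solutions of $e^{-\eta}=-b$. They are simple, and their values $-b-b\eta$ are distinct and form a discrete set. There is no finite asymptotic value. Indeed, if $f$ were bounded along a path to infinity, then $-\eta e^\eta\to-1/b$ along it. Hence $\RE\eta\to-\infty$ and $\eta+\Log(-\eta)$ would converge, which is absurd.

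Thus $f$ is a covering over the complement of its critical values, and a small loop about a critical value acts as a transposition. The covering is connected, so its monodromy group is transitive and generated by transpositions. Such a group contains every permutation of finite support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.6}]
We now allow $w$ to vary in $\{\RE e^w>-1\}$, which contains $\D$. A path in this domain from $\log\alpha_0$ to $\log\alpha_1$ projects to a path of the required kind. By Corollary \ref{c4.3}, each of the two given tuples continues to a tuple of distinct small branches. It therefore suffices to realize an arbitrary permutation of $S_{-N},\dots,S_N$ by a loop, for any given $N$.

Write $\alpha=\beta-1/2$ with $|\beta|<1/2$. Put $\log\alpha=\Log(-\alpha)+\pi i$ and $w=\log\alpha+2\pi ik$, where $k$ is a large integer. We have $g(0,\alpha)=-\beta$ and $g(s,-1/2)=(2^s-1)\zeta(s)$. Hence, for small $s$ and for $\beta$ in a compact subset of its disc, the equation for the zeros is
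\[
e^{-2\pi iks}=-e^{s\log\alpha}g(s,\alpha)=\beta+\frac{\log2}{2}\,s+O\left(|s|(|s|+|\beta|)\right).
\]
Put $b=(\log2)/(4\pi i)$ and substitute
\[
s=\frac{\eta+\log k}{2\pi ik},\qquad\beta=\frac{\xi-b\log k}{k}.
\]
The equation becomes
\begin{equation}\label{e6.1}
e^{-\eta}-b\eta=\xi+O\left(\frac{(|\eta|+\log k)(|\eta|+|\xi|+\log k)}{k}\right),
\end{equation}
where the error term is holomorphic in $\eta$ and $\xi$.

Fix $\beta_1\in(0,1/2)$ with $\log(1/2-\beta_1)<-R_n$ for all $|n|\le N$. Fix a large real $\xi_0$ which is not a critical value of $e^{-\eta}-b\eta$. For real $\xi\in[\xi_0,\beta_1k]$ and $|n|\le N$, consider the disc
\[
|\eta+\log\xi-2\pi in|\le1/2.
\]
On this disc, \eqref{e6.1} reads
\[
\frac{e^{-\eta}}{\xi}=1+O_N\left(\frac{\log\xi}{\xi}+\frac{(\log k)^2}{k}\right).
\]
By Rouch\'e's theorem it has exactly one root $\eta_n(\xi)$ there, and this root is simple.

At $\xi=\beta_1k$, the corresponding zero $s$ is $O(1/k)$, and $sw$ is within $1/2+o(1)$ of $-\log\beta_1+2\pi in$. Since $\phi(s,\alpha)=-\log\beta_1+o(1)$, comparison with \eqref{e4.1} shows that $s=S_n(w)$. So, as $\xi$ decreases from $\beta_1k$ to $\xi_0$, the branches $S_n$ continue to the roots $\eta_n(\xi_0)$.

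As $k\to\infty$, these roots converge to $2N+1$ distinct roots of $e^{-\eta}-b\eta=\xi_0$. By Lemma \ref{l6.1}, a loop in the $\xi$-plane, independent of $k$, permutes the limiting roots in the prescribed way. Along this loop they stay simple and bounded, and the error in \eqref{e6.1} tends to zero uniformly on bounded sets. Hence, for large $k$, the same loop permutes the $\eta_n(\xi_0)$ in the same way. Returning along the real axis to $\xi=\beta_1k$ gives the required permutation of the small branches.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.

\bibitem{Ca} J. W. S. Cassels, \emph{Footnote to a note of Davenport and Heilbronn}, J. London Math. Soc. \textbf{36} (1961), 177--184.

\bibitem{Ch} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, Dordrecht, 1989.

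\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the zeros of certain Dirichlet series}, J. London Math. Soc. \textbf{11} (1936), 181--185.

\bibitem{Er} A. Eremenko, \emph{Exceptional values in holomorphic families of entire functions}, arXiv:math/0503750.

\bibitem{EG} A. Eremenko and A. Gabrielov, \emph{Irreducibility of some spectral determinants}, arXiv:0904.1714.

\bibitem{GP} R. Garunk\v{s}tis and T. Panavas, \emph{The zeros of the Lerch zeta-function are uniformly distributed modulo one}, Ukra\"in. Mat. Zh. \textbf{73} (2021), no.~9.

\bibitem{GS} R. Garunk\v{s}tis and J. Steuding, \emph{On the distribution of zeros of the Hurwitz zeta-function}, Math. Comp. \textbf{76} (2007), 323--337.

\bibitem{GT} R. Garunk\v{s}tis and R. Tamo\v{s}i\=unas, \emph{Symmetry of zeros of Lerch zeta-function for equal parameters}, arXiv:1901.10790.

\bibitem{Go} S. M. Gonek, \emph{The zeros of Hurwitz's zeta-function on $\sigma=1/2$}, Analytic number theory, Lecture Notes in Math. 899, Springer, 1981, 129--140.

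\bibitem{In} A. E. Ingham, \emph{On two conjectures in the theory of numbers}, Amer. J. Math. \textbf{64} (1942), 313--319.

\bibitem{Ko} E. Kowalski, \emph{The large sieve, monodromy, and zeta functions of algebraic curves, II: independence of the zeros}, Int. Math. Res. Not. (2008), rnn091.

\bibitem{LL} J. C. Lagarias and W.-C. W. Li, \emph{The Lerch zeta function II. Analytic continuation}, Forum Math. \textbf{24} (2012), 49--84.

\bibitem{LG} A. Laurin\v{c}ikas and R. Garunk\v{s}tis, \emph{The Lerch zeta-function}, Kluwer, Dordrecht, 2002.

\bibitem{Mi} M. Mine, \emph{The density function for the value-distribution of the Lerch zeta-function and its applications}, Michigan Math. J. \textbf{69} (2020), 849--889.

\bibitem{Na} S. Nadi, \emph{The Gross property for implicit functions}, arXiv:2609.37451.

\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

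\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\end{thebibliography}

\end{document}
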